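# Gorenstein symmetry and Iyama's grade duality for Noetherian PI rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a Noetherian ring satisfying the Auslander condition. Shen proved that the left and right self-injective dimensions of $A$ agree if $A$ is module-finite over a commutative Noetherian ring, and Shaul showed that they can differ in general. We prove that they agree for every Noetherian PI ring that is finitely generated as an *algebra* over its centre, and more generally for Noetherian PI rings satisfying a Nagata condition. We also show that, over every Noetherian PI ring, the Auslander condition can be tested on simple modules. This answers a question of Shen.

## 1. Introduction

"Noetherian" means left and right Noetherian, and a *finite* module is a finitely generated one. Modules are left modules unless stated otherwise. We write id and fd for injective and flat dimension, $I(M)$ for an injective envelope, and
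$$\operatorname{grade}M=\inf\{i:\operatorname{Ext}^i_A(M,A)\ne0\}.$$

Let $I^\bullet$ be the minimal injective resolution of a Noetherian ring $A$. The *Auslander condition* says that $\operatorname{fd}I^i\le i$ for all $i$. By [FGR, Theorem 3.7] it is left-right symmetric, and it holds if and only if every submodule of $\operatorname{Ext}^i_A(M,A)$ has grade at least $i$, for all finite $M$ and all $i$.

The ring is *Iwanaga–Gorenstein* if $\operatorname{id}{}_AA$ and $\operatorname{id}A_A$ are finite. It is *Auslander–Gorenstein* if it also satisfies the Auslander condition. It has the *Iyama grade duality* if every simple module $S$ has finite grade and
$$S\longmapsto\operatorname{soc}\operatorname{Ext}_A^{\operatorname{grade}S}(S,A)$$
is a bijection from the isomorphism classes of simple left modules to those of simple right modules.

### Previous results

Huang [H2, Question 4.16] asked whether, under the Auslander condition, finite self-injective dimension on one side implies it on the other. The answer is yes for Artin algebras (Auslander–Reiten [AR]), for Artinian rings (Huang [H1]), and for algebras module-finite over a commutative Noetherian ring (Shen [She, Theorem 1.3]). It is no in general: Shaul [Sha] constructed a Noetherian ring satisfying the Auslander condition whose self-injective dimensions are $1$ and $\infty$.

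Klász, Kleinau, Marczinzik and Marquardt [KKMM] proved that a finite-dimensional Iwanaga–Gorenstein algebra with the Iyama grade duality is Auslander–Gorenstein. Shen extended this to module-finite algebras, assuming either that the duality holds in every central localization or that the algebra is Cohen–Macaulay [She, Theorem 1.4]. The closing question of [She] asks whether these extra assumptions can be dropped.

### New results

A commutative Noetherian ring $T$ is *Nagata* if, for every prime $\mathfrak p$, the integral closure of $T/\mathfrak p$ in any finite extension of its fraction field $k(\mathfrak p)$ is finite over $T/\mathfrak p$. Fields, $\mathbb Z$, complete local rings and excellent rings are Nagata. The class is closed under localization and under passing to finitely generated algebras [Ma].

Let $\Lambda$ be a prime Noetherian PI ring, and let $K$ be the centre of its quotient ring. We say that $\Lambda$ is *of Nagata type* if there is a Nagata subring $T\subseteq K$ such that $T\Lambda$ is a finite module over both $\Lambda$ and $T$. For a Noetherian PI ring $A$ with centre $R$, consider the condition

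**(N)** For every prime $P$ of $A$, the ring $(A/P)\otimes_Rk(P\cap R)$ is of Nagata type.

**Theorem A.** *Let $A$ be a Noetherian PI ring satisfying the Auslander condition. If $A$ satisfies* (N), *or if $A$ is semilocal, then*
$$\operatorname{id}{}_AA=\operatorname{id}A_A .$$
*Condition* (N) *holds in each of the following cases:*

1. *$A$ is finitely generated as an algebra over its centre;*
2. *$A$ is integral over its centre;*
3. *$A$ modulo its prime radical is finitely generated as an algebra over a central Nagata subring.*

Case 1 contains Shen's theorem and also covers all affine Noetherian PI algebras. I do not know whether the conclusion holds for every Noetherian PI ring. The second theorem needs no extra hypothesis.

**Theorem B.** *Let $A$ be any Noetherian PI ring.*

1. *$A$ satisfies the Auslander condition if and only if $\operatorname{fd}I(S)=\operatorname{grade}S$ for every simple module $S$.*
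2. *The following are equivalent:*
   - (a) *$A$ is Auslander–Gorenstein;*
   - (b) *$A$ is Iwanaga–Gorenstein and has the Iyama grade duality;*
   - (c) *$\operatorname{id}A_A<\infty$, and every simple right module embeds in $\operatorname{Ext}_A^{\operatorname{grade}S}(S,A)$ for some simple module $S$ of finite grade.*

This answers Shen's question. It removes the Cohen–Macaulay hypothesis from [She, Corollary 1.2 and Theorem 1.4], so it is new even for module-finite algebras.

Shen proves symmetry by counting the finitely many simple modules of each central localization. That method does not apply to PI rings. For example, in characteristic zero,
$$k\langle x,y\rangle/(yx-xy-y,\;y^2)$$
is an affine Auslander–Gorenstein PI algebra with centre $k$. Its grade duality shifts the maximal ideals $(x-\lambda,y)$ by $\lambda\mapsto\lambda+1$.

Instead, we extend the grade duality to all prime ideals. Finiteness on one side turns it into an injective self-map of $\operatorname{Spec}A$, which we show is piecewise induced by isomorphisms of normal domains. An Euler characteristic then forces surjectivity. The model for this step is the Ax–Grothendieck theorem [Ax].

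## 2. Modules and bimodules over PI rings

From now on $A$ is a Noetherian PI ring. Every statement below has a right-hand version. We use the following standard facts; see [MR, Chapter 13] and [GW, Chapter 9].

**(P1)** For a prime $P$, let $Z(P)$ be the centre of $A/P$ and $K(P)$ its fraction field. Then $F(P)=K(P)\otimes_{Z(P)}A/P$ is central simple over $K(P)$. Every nonzero ideal and every essential left ideal of $A/P$ contains a nonzero central element. For some $0\neq c\in Z(P)$, the ring $(A/P)[1/c]$ is Azumaya. The prime $P$ is maximal if and only if $Z(P)$ is a field, and annihilators of simple modules are maximal.

For $A/P$-modules, "torsion" refers to $Z(P)\setminus\{0\}$. A finite $A/P$-module is faithful if and only if it is not torsion.

**(P2)** The indecomposable injectives are the envelopes $I_P$ of uniform left ideals of the rings $A/P$, one for each prime $P$. A finite module $M$ has a finite filtration whose factors are uniform left ideals of prime factor rings, and $A/\operatorname{ann}M$ embeds in some $M^n$.

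Consequently, for finite $M$,
$$\operatorname{Supp}M:=\{P:P\supseteq\operatorname{ann}M\}=\{P:\operatorname{Hom}_A(M,I_P)\ne0\},$$
and $P$ lies in this set exactly when $A/P$ is a subquotient of some $M^n$.

**Lemma 2.1.** *Let $M$ be a finite module.*

(a) *If $z\in\operatorname{End}_AM$ and $M_2\subseteq M_1\subseteq M$ are submodules with $zM_1\subseteq M_2$, then $\operatorname{Supp}(M_1/M_2)\subseteq\operatorname{Supp}(M/zM)$.*

(b) *If $M$ is a faithful $A/P$-module, $Q\supseteq P$ is prime and $y\in Z(P)\cap Q/P$, then $Q\in\operatorname{Supp}(M/yM)$.*

*Proof.* (a) The map $z$ acts on the Noetherian module $N=M/M_2$, and $\ker z\cap z^kN=0$ for large $k$. So $M_1/M_2$ embeds in $N/z^kN$, which is filtered by quotients of $M/zM$.

(b) The module $A/Q$ is a subquotient of some $M^n$ and is killed by $y$. Apply (a). ∎

Let $A'$ be another Noetherian PI ring. An $A$–$A'$-bimodule is *Noetherian* if it is finite on both sides. A *bond* is a nonzero Noetherian bimodule whose left and right annihilators $P,P'$ are prime and which is torsion-free over $A/P$ and over $A'/P'$.

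**Lemma 2.2.** *Every Noetherian bimodule has a finite filtration whose factors are bonds. For a bond $B$ with annihilators $P,P'$:*

(a) *$K(P)\otimes B=B\otimes K(P')$, and this is an $F(P)$–$F(P')$-bimodule;*

(b) *for $0\ne y\in Z(P)$, some nonzero element of $Z(P')$ kills $B/yB$;*

(c) *$P$ is maximal if and only if $P'$ is.*

*Proof.* Choose a nonzero sub-bimodule whose left annihilator is as large as possible. Inside it, choose one whose right annihilator is as large as possible. Both annihilators are prime. The two torsion submodules are sub-bimodules with larger annihilators, so they vanish. Factor out this bond and repeat.

A nonzero element of $Z(P')$ acts injectively, hence bijectively, on the finite-dimensional space $K(P)\otimes B$. Together with the symmetric statement this gives (a). Then $(B/yB)\otimes K(P')=0$, which is (b).

If $P'$ is maximal, (b) gives $B=yB$ for every $y\neq0$. By Lemma 2.1(b) every such $y$ is a unit, so $P$ is maximal. The converse is symmetric. ∎

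Finiteness results of the next kind go back to Stafford and Zhang [SZ]. We include a proof.

**Lemma 2.3.** *If $B$ is a Noetherian $A$–$A'$-bimodule and $N$ is a finite $A$-module, then $\operatorname{Ext}^i_A(B,N)$ is a finite left $A'$-module. In particular, $\operatorname{Ext}^i_A(A/P,A)$ is a Noetherian $A/P$–$A$-bimodule.*

*Proof.* We use induction on $i$, for all $A,A',B,N$ at once. For a left ideal $U\subseteq A/P$ there is an exact sequence
$$\operatorname{Ext}_A^{i-1}(B,(A/P)/U)\to\operatorname{Ext}_A^i(B,U)\to\operatorname{Ext}_A^i(B,A/P).$$
So by (P2) we may assume $N=A/P$. In the spectral sequence
$$\operatorname{Ext}^a_{A/P}(\operatorname{Tor}^A_b(A/P,B),A/P)\Rightarrow\operatorname{Ext}^{a+b}_A(B,A/P),$$
each Tor is a Noetherian bimodule, as one sees by resolving either argument. The terms with $a<i$ are finite by induction. We are thus reduced to the case where $A$ is prime and $N=A$.

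Let $i>0$. The finite right $A$-module $\operatorname{Ext}^i_A(B,A)$ is torsion, so it is killed by a nonzero central $c\in A$. It is therefore a quotient of $\operatorname{Ext}_A^{i-1}(B,A/cA)$, and induction applies.

Let $i=0$. By Lemma 2.2 we may assume that $B$ is a bond. We may assume that it is faithful over $A'$, and also over $A$, since otherwise $\operatorname{Hom}_A(B,A)=0$. Let $F,F'$ be the quotient rings of $A,A'$, with centres $K,K'$, and put $V=K\otimes B$.

The commutative ring $L\subseteq\operatorname{End}_{\mathbb Z}V$ generated by $K$ and $K'$ is finite-dimensional over each of them. The $L$-modules $\operatorname{Hom}_K(L,K)$ and $\operatorname{Hom}_{K'}(L,K')$ are isomorphic, since both are injective envelopes of $L/\operatorname{rad}L$. Adjunction and the reduced traces now give isomorphisms of $F'$–$F$-bimodules
$$\operatorname{Hom}_F(V,F)\cong\operatorname{Hom}_K(V,K)\cong\operatorname{Hom}_{K'}(V,K')\cong\operatorname{Hom}_{F'}(V,F').$$

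Regard $B^*=\operatorname{Hom}_A(B,A)$ and $B^\vee=\operatorname{Hom}_{A'}(B,A')$ as $A'$–$A$-sub-bimodules of this one space. The space is spanned over $K'$ by $B^\vee$, and $B^*$ is finite over $A$. Hence $sB^*\subseteq B^\vee$ for some nonzero central $s\in A'$. Since $B^\vee$ is finite over $A'$, so is $B^*\cong sB^*$. ∎

## 3. Testing the Auslander condition on simple modules

For a prime $P$ put
$$f(P)=\operatorname{fd}I_P,\qquad g(P)=\inf\{i:I_P\text{ is a summand of }I^i\}.$$
The Auslander condition says that $f(P)\le g(P)$ for all $P$.

For a finite right module $N$ we have $\operatorname{Tor}^A_i(N,I_P)\cong\operatorname{Hom}_A(\operatorname{Ext}^i_{A^{\rm op}}(N,A),I_P)$. Therefore
$$f(P)=\sup\{i:P\in\operatorname{Supp}\operatorname{Ext}^i_{A^{\rm op}}(N,A)\text{ for some finite }N\}.\tag{3.1}$$
In particular $f$ is order-preserving, and $\operatorname{id}A_A=\sup_Pf(P)$.

For a finite module $M$ and any module $X$,
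$$\operatorname{grade}M\ge\inf_{P\in\operatorname{Supp}M}g(P),\qquad\operatorname{Hom}_A(M,X)\ne0\ \Longrightarrow\ \operatorname{grade}M\le\operatorname{fd}X.\tag{3.2}$$
The first statement follows by computing Ext with $I^\bullet$. The second follows by dimension shifting along a flat resolution of $X$, because $\operatorname{Ext}_A^i(M,Y)=\operatorname{Ext}_A^i(M,A)\otimes_AY$ for flat $Y$.

If $S$ is simple with annihilator $\mathfrak m$, then minimality of $I^\bullet$ and (3.2) give
$$g(\mathfrak m)=\operatorname{grade}S\le f(\mathfrak m).\tag{3.3}$$

Part (a) of the next lemma is a version of Bass's lemma from commutative algebra.

**Lemma 3.1.**

(a) *If $P$ is not maximal and $g(P)<\infty$, then $g(Q)\le g(P)+1$ for some prime $Q\supsetneq P$.*

(b) *If $f(Q)=i<\infty$, then $f(P)<i$ for every prime $P\subsetneq Q$. If moreover $Q$ is maximal, then $\operatorname{Tor}^A_i(S',I_Q)\ne0$ for some simple right module $S'$.*

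*Proof.* (a) Put $i=g(P)$, $\bar A=A/P$ and $J^\bullet=\operatorname{Hom}_A(\bar A,I^\bullet)\subseteq I^\bullet$. By minimality, the differentials of $J^\bullet$ have essential kernels. So they have torsion images and vanish after tensoring with $K(P)$. The module $J^i$ contains a nonzero left ideal of $\bar A$. Hence $E=\operatorname{Ext}^i_A(\bar A,A)$ is not torsion as a left $\bar A$-module. It is finite by Lemma 2.3.

Choose a nonzero nonunit $z\in Z(P)$. Then $E/zE\ne0$ by Lemma 2.1(b), and $E/zE$ embeds in $\operatorname{Ext}_A^{i+1}(\bar A/z\bar A,A)$. Apply (3.2) to $\bar A/z\bar A$.

(b) Let $P\subseteq Q$ satisfy $f(P)=i$. We show that $P=Q$. The functor $\operatorname{Tor}_i^A(-,I_P)$ is nonzero and left exact. By (P2) it is nonzero on the right module $A/P'$ for some prime $P'$. Thus the Noetherian $A$–$A/P'$-bimodule
$$E=\operatorname{Ext}^i_{A^{\rm op}}(A/P',A)$$
has $P$ in its left support. So $E$ has a bond subquotient $B$ with left annihilator $P_0\subseteq P$.

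For $0\ne z\in Z(P')$, the module $E/Ez$ embeds in $\operatorname{Ext}_{A^{\rm op}}^{i+1}((A/P')/(z),A)$. By (3.1), $Q\notin\operatorname{Supp}(E/Ez)$. Lemma 2.1(a) now shows:

> No bimodule subquotient of $E$ that is killed by a nonzero element of $Z(P')$ has $Q$ in its left support.

Applied to $B$, this shows that the right annihilator of $B$ is $P'$. If $P_0\neq Q$, choose $0\ne y\in Z(P_0)\cap Q/P_0$. Then $B/yB$ contradicts the displayed statement, by Lemmas 2.1(b) and 2.2(b). Hence $P_0=P=Q$.

Finally, let $Q$ be maximal and run the argument with $P=Q$. Then $P'$ is maximal by Lemma 2.2(c), so $A/P'$ is a direct sum of simple right modules. This gives the last assertion. ∎

**Proof of Theorem B(1).** Necessity follows from (3.3). Conversely, suppose that $f=g$ on maximal ideals. If the Auslander condition fails, choose $P$ maximal among the primes with $g(P)<f(P)$. Then $g(P)<\infty$ and $P$ is not a maximal ideal. Take $Q$ as in Lemma 3.1(a). By the choice of $P$,
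$$f(Q)\le g(Q)\le g(P)+1.$$
Lemma 3.1(b) gives $f(P)\le g(P)$, a contradiction. ∎

We record a standard construction. Let $M$ be finite of grade at least $j$, let $L_\bullet$ be a resolution of $M$ by finite projectives, and write $(-)^*=\operatorname{Hom}_A(-,A)$. Then there are exact sequences of finite right modules
$$0\to L_0^*\to\dots\to L_j^*\to C\to0,\qquad0\to\operatorname{Ext}^j_A(M,A)\to C\to L_{j+1}^*\to W\to0.\tag{3.4}$$

## 4. The grade duality on prime ideals

Until the proof of Theorem B(2), assume that $A$ satisfies the Auslander condition.

First we show that $f=g$. Suppose $f(P)<\infty$. By (3.2), some $Q\supseteq P$ satisfies
$$f(Q)\le g(Q)\le\operatorname{grade}(A/P)\le f(P).$$
Lemma 3.1(b) forces $Q=P$, so $g(P)=f(P)$. If $f(P)=\infty$, then $g(P)=\infty$ as well.

Write $\ell$ for this common function, and $r$ for the corresponding function of $A^{\rm op}$. Section 3 gives the following facts, and their mirror images.

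- For finite $M$, $\operatorname{grade}M=\inf\{\ell(P):P\in\operatorname{Supp}M\}$. In particular, $\operatorname{grade}(A/P)=\ell(P)$.
- If $P\subsetneq Q$ and $\ell(P)<\infty$, then $\ell(P)<\ell(Q)$.
- $\operatorname{id}A_A=\sup\ell$ and $\operatorname{id}{}_AA=\sup r$.

The finite modules of grade at least $j$ form a Serre subcategory $\mathcal C^j$. Put $\mathcal Q^j(A)=\mathcal C^j/\mathcal C^{j+1}$. The next lemma is a form of the dualities of Björk [Bj] and Iyama [Iy]. It does not require finite injective dimension.

**Lemma 4.1.** *The functors $\Delta=\operatorname{Ext}^j(-,A)$ induce mutually inverse dualities between $\mathcal Q^j(A)$ and $\mathcal Q^j(A^{\rm op})$.*

*Proof.* On $\mathcal C^j$, the functor $\Delta$ is left exact and kills $\mathcal C^{j+1}$. Its values have grade at least $j$, and those of $\operatorname{Ext}^{j+1}(-,A)$ have grade at least $j+1$. So $\Delta$ induces an exact functor between the quotient categories.

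Let $M\in\mathcal C^j$ and use (3.4). For $j\geq1$, restriction along $\Delta M\subseteq C$ gives a natural map
$$M=\operatorname{Ext}^j(C,A)\to\Delta\Delta M.$$
For $j=0$, take the evaluation map. In both cases the kernel is a quotient of $\operatorname{Ext}^{j+1}(W,A)$ and the cokernel embeds in $\operatorname{Ext}^{j+2}(W,A)$. So the map is invertible in $\mathcal Q^j(A)$. The same argument works on the right. ∎

Suppose $\ell(P)=j$. The finite $A/P$-modules lie in $\mathcal C^j$ and are closed under subquotients. Those lying in $\mathcal C^{j+1}$ are exactly the torsion ones. Their essential image in $\mathcal Q^j(A)$ is therefore a full subcategory, closed under subquotients and equivalent to the category $\operatorname{mod}F(P)$ of finite $F(P)$-modules.

By (P2), every object of $\mathcal Q^j(A)$ has finite length, and the simple objects correspond to the primes $P$ with $\ell(P)=j$. The simple object for $P$ occurs in $M$ exactly when $P\in\operatorname{Supp}M$. Its finite direct sums form $\operatorname{mod}F(P)$.

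Lemma 4.1 therefore gives a bijection
$$\nu:\{P:\ell(P)<\infty\}\longrightarrow\{P':r(P')<\infty\},\qquad r(\nu P)=\ell(P).$$
Its inverse is the corresponding map for $A^{\rm op}$. For $j=\ell(P)$,
$$\nu P\text{ is the unique prime }P'\text{ with }r(P')=j\text{ in the right support of }\operatorname{Ext}^j_A(A/P,A).\tag{4.1}$$

**Lemma 4.2.** *Let $\ell(P)=j<\infty$. There are a field isomorphism $\theta:K(P)\to K(\nu P)$ and a factor $B$ of a bond filtration of $E=\operatorname{Ext}^j_A(A/P,A)$ such that $B$ has annihilators $P$ and $\nu P$, and*
$$zv=v\,\theta(z)\qquad(z\in K(P),\ v\in K(P)\otimes B).$$
*In particular, $P$ is maximal if and only if $\nu P$ is, and $P$ and $\nu P$ have the same intersection with the centre of $A$.*

*Proof.* The functor $\Delta$ restricts to a duality between $\operatorname{mod}F(P)$ and $\operatorname{mod}F(\nu P)^{\rm op}$. Let $\theta$ be the induced isomorphism between the centres of these categories. For $z\in Z(P)$, left multiplication by $z$ on $E$ is $\Delta(z)$. It therefore equals $\theta(z)$ in $\mathcal Q^j(A^{\rm op})$.

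Choose a factor $B$ of a bond filtration of $E$ that is nonzero in $\mathcal Q^j(A^{\rm op})$. Its right annihilator is $\nu P$, by (4.1). By naturality of $\theta(z)$, the element $z$ also acts as $\theta(z)$ on the subquotient $B$ in $\mathcal Q^j(A^{\rm op})$, that is, on $B\otimes K(\nu P)$. So no nonzero $z\in Z(P)$ kills $B$, and the left annihilator of $B$ is $P$. The formula extends to $K(P)$ by Lemma 2.2(a).

The last assertions follow from Lemma 2.2(c) and from the fact that the centre of $A$ acts on $E$ in the same way on both sides. ∎

**Proof of Theorem B(2).**

(a)⇒(b). Here $\ell$ and $r$ are finite everywhere, so $\nu$ permutes the maximal ideals. Let $S$ be simple, with annihilator $\mathfrak m$ and grade $j$. By Lemmas 2.2 and 2.3, the right module $\operatorname{Ext}_A^j(A/\mathfrak m,A)$ has finite length. Hence so does its summand $\Delta S$.

Since $\Delta S$ is simple in $\mathcal Q^j(A^{\rm op})$, exactly one of its composition factors has grade $j$, and this factor has annihilator $\nu\mathfrak m$. The others have larger grade. By (3.2) and (3.4), a simple submodule of $\Delta S\subseteq C$ has grade at most $\operatorname{fd}C\le j$. So $\operatorname{soc}\Delta S$ is simple with annihilator $\nu\mathfrak m$, which proves (b).

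(b)⇒(c) is immediate.

(c)⇒(a). We combine Lemma 3.1 with the Tor argument of [KKMM] and [She, Lemma 4.1]. Let $\mathfrak m$ be maximal and put $i=f(\mathfrak m)\le\operatorname{id}A_A$. We claim that $g(\mathfrak m)=i$. By (3.3) we may assume $i\ge1$.

Lemma 3.1(b) gives a simple right module $S'$ with $\operatorname{Tor}^A_i(S',I_{\mathfrak m})\ne0$. By hypothesis, $S'\subseteq\operatorname{Ext}_A^j(S,A)\subseteq C$ for a simple module $S$ of grade $j$, with $C$ as in (3.4). Left exactness of $\operatorname{Tor}_i^A(-,I_{\mathfrak m})$ and the resolution of $C$ give
$$0\ne\operatorname{Tor}^A_i(C,I_{\mathfrak m})\cong\operatorname{Ext}_A^{j-i}(S,I_{\mathfrak m}).$$
Thus $j=i$ and $\operatorname{ann}S=\mathfrak m$, proving the claim. By Theorem B(1), $A$ satisfies the Auslander condition.

Every simple right module embeds in a module $C$ as above, with $\operatorname{fd}C\le\operatorname{grade}S\le\operatorname{id}A_A$. By (3.2), $r\le\operatorname{id}A_A$ on maximal ideals, and hence on all primes. So $\operatorname{id}{}_AA<\infty$. ∎

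## 5. An Euler characteristic for prime spectra

Dimension means classical Krull dimension.

**Lemma 5.1.** *Let $\Lambda$ be of Nagata type, with $T\subseteq K$ as in the definition. Let $D$ be the integral closure of $T$ in $K$.*

(a) *$D$ is a normal Nagata domain with fraction field $K$, and it contains the centre of $\Lambda$. The ring $D\Lambda$ is finite over $\Lambda$ and over $D$, and $\dim D=\dim\Lambda$.*

(b) *Let $B$ be any nonzero finite torsion-free left or right $\Lambda$-module. An element $z\in K$ lies in $D$ if and only if the chain*
$$B\subseteq B+zB\subseteq B+zB+z^2B\subseteq\cdots$$
*in $K\otimes B$ stabilizes. In particular, $D$ does not depend on $T$.*

(c) *For some nonzero central $c\in\Lambda$, the ring $\Lambda[1/c]$ is Azumaya with centre $D[1/c]$.*

*Proof.* (a) The centre $T'$ of $T\Lambda$ is finite over $T$ and contains the centre of $\Lambda$. So $T'$ is a Nagata domain with fraction field $K$. Its normalization $D$ is finite over it, which gives the finiteness statements. Finite ring extensions generated by central elements preserve dimension, and so do finite extensions of a central subring [MR, Chapter 10].

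(b) If $z\in D$, the chain lies in the Noetherian $\Lambda$-module $DB$. Conversely, suppose it stabilizes at $B'$. Then $TB'$ is a nonzero finite $T$-submodule of $K\otimes B$ that is stable under $z$. So $z$ is integral over $T$.

(c) Choose $c$ with $cD\subseteq\Lambda$ and $\Lambda[1/c]$ Azumaya. ∎

When $A/Q$ is of Nagata type, write $D(Q)$ for this domain. Call $\mathfrak p\in\operatorname{Spec}D(Q)$ *good* if $c\notin\mathfrak p$ for some $c$ as in (c). Attach to such a $\mathfrak p$ the preimage $P\subseteq A$ of $\mathfrak p\,(A/Q)[1/c]$.

The ideals of an Azumaya algebra correspond to those of its centre. So $\mathfrak p\mapsto P$ is a homeomorphism from the nonempty open set of good primes onto an open subset of $V(Q)=\{P:P\supseteq Q\}$. The localization of $A/Q$ at $Z(Q)\setminus\mathfrak p$ is Azumaya with centre $D(Q)_{\mathfrak p}$.

A *cell* with generic point $Q$ is a nonempty open set $U$ of good primes of $D(Q)$. We also regard it as a locally closed subset of $\operatorname{Spec}A$. Its *type* is the isomorphism class of the pair $(D(Q),U)$.

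Call a Noetherian PI ring *admissible* if it has finite dimension and all its prime factor rings are of Nagata type. A commutative Nagata ring $T$ of finite dimension is admissible. In that case $D(\mathfrak q)$ is the normalization of $T/\mathfrak q$, and the good primes correspond to the normal locus of $T/\mathfrak q$.

By Noetherian induction, every constructible subset of the spectrum of an admissible ring is a finite disjoint union of cells.

**Lemma 5.2.** *Let $A$ be admissible, and let $U'\subseteq U$ be cells of $\operatorname{Spec}A$, where $U$ has generic point $Q$. Then $U'$, viewed as a subset of $\operatorname{Spec}D(Q)$, is a cell of that spectrum, of the same type.*

*Proof.* Put $D=D(Q)$. Let $P$ be the generic point of $U'$ and let $P_1\in U'$. These correspond to primes $\mathfrak p\subseteq\mathfrak p_1$ of $D$.

Localize $A/Q$ at $Z(Q)\setminus\mathfrak p_1$ and factor out $\mathfrak p$. The result is a central localization $\Gamma$ of $A/P$. It is Azumaya with local centre $(D/\mathfrak p)_{\mathfrak p_1}$, and its maximal ideal contracts to $P_1$. All elements of $Z(P)$ outside $P_1/P$ are therefore units in $\Gamma$. So $\Gamma$ is the localization of $A/P$ at those elements.

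Taking $P_1=P$ gives $K(P)=k(\mathfrak p)$. The image of $D\cdot(A/Q)$ in $F(P)$ is $(D/\mathfrak p)\cdot(A/P)$, which is finite over both $A/P$ and $D/\mathfrak p$. By Lemma 5.1, $D(P)$ is the normalization of $D/\mathfrak p$.

For general $P_1$, let $\mathfrak q$ be the corresponding prime of $D(P)$. Computing the centre of $\Gamma$ in two ways gives
$$(D/\mathfrak p)_{\mathfrak p_1}=D(P)_{\mathfrak q}$$
inside $K(P)$. So $\mathfrak p_1$ lies in the normal locus of $D/\mathfrak p$, and $\mathfrak q$ is the prime above it. This proves the lemma. ∎

Let $\mathbb F$ be the free abelian group on the isomorphism classes $[D]$ of normal Nagata domains of finite dimension, of cardinality below a fixed sufficiently large bound.

**Proposition 5.3.** *To each such $D$ and each nonempty open $U\subseteq\operatorname{Spec}D$ one can assign $e(D,U)\in\mathbb F$, depending only on the isomorphism class of the pair, with the following properties. Here $e$ of a cell means $e$ of its type.*

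(a) *$e(D,U)-[D]$ is a combination of classes of dimension less than $\dim D$.*

(b) *If $U$ is a finite disjoint union of cells $U_i$ of $\operatorname{Spec}D$, then $e(D,U)=\sum e(U_i)$.*

(c) *Let $Y$ be a constructible subset of the spectrum of an admissible ring, partitioned into finitely many cells $U_i$. Then $\chi(Y)=\sum e(U_i)$ does not depend on the partition. It vanishes only if $Y$ is empty.*

*Proof.* Two partitions of $Y$ into cells have a common refinement into cells. By Lemma 5.2, the two sums agree as soon as (b) is known for the types of the cells in the two partitions.

We construct $e$ and prove (a) and (b) by induction on $\dim D$. The set $Y=\operatorname{Spec}D\setminus U$ omits the generic point. The domains attached to its cells therefore have smaller dimension, so $\chi(Y)$ is well defined by induction. Put
$$e(D,U)=[D]-\chi(Y).$$
Then (a) holds.

In (b), exactly one cell, say $U_0$, contains the generic point. It is open and has type $(D,U_0)$. Its complement is the disjoint union of $Y$ and the other $U_i$. Hence
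$$e(U_0)=[D]-\chi(Y)-\sum_{i\ne0}e(U_i),$$
which is (b). This completes the induction and proves the independence in (c).

If $Y$ is nonempty, (a) shows that the part of $\chi(Y)$ of largest dimension is a nonempty sum of basis elements. So $\chi(Y)\ne0$. ∎

## 6. Proof of Theorem A

The main step is to describe $\nu$ on a dense open subset of each $V(Q)$.

**Proposition 6.1.** *Let $A$ satisfy the Auslander condition. Let $\ell(Q)=j<\infty$ and $Q'=\nu Q$. Suppose that $A/Q$ and $A/Q'$ are of Nagata type and of finite dimension. Then $\theta$ restricts to an isomorphism $D(Q)\to D(Q')$. On some cell with generic point $Q$, the map $\nu$ is defined and is induced by this isomorphism, and its image is a cell with generic point $Q'$.*

*Proof.* Let $B$ be the bond of Lemma 4.2. Since $z^kB=B\,\theta(z)^k$, Lemma 5.1(b), applied on both sides of $B$, gives $\theta(D(Q))=D(Q')$. Identify these two rings, call the result $D$, and put $n=\dim D$.

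Put $\bar A=A/Q$ and $E^b=\operatorname{Ext}^b_A(\bar A,A)$. For a good prime $\mathfrak p$, a subscript $\mathfrak p$ denotes localization at $Z(Q)\setminus\mathfrak p$.

A finite $\bar A$-module becomes finite over $D[1/c]$ after inverting an element $c$ as in Lemma 5.1(c). It is therefore free over $D_{\mathfrak p}$ after localizing at any $\mathfrak p$ in some nonempty open set. By Lemma 2.3 we can thus choose a nonempty open $U\subseteq\operatorname{Spec}D$ such that, for all $\mathfrak p\in U$:

- $\mathfrak p$ is good for both $Q$ and $Q'$;
- $E^b_{\mathfrak p}$ is free over $D_{\mathfrak p}$ for $b\le j+n$, and so are the localized factors of the bond filtration of $E^j$;
- the mirror conditions hold for $A^{\rm op}$ and $Q'$.

Fix $\mathfrak p\in U$, with corresponding primes $P\supseteq Q$ and $P'\supseteq Q'$ of $A$. Put $t=\operatorname{depth}D_{\mathfrak p}\le n$. We must show that $\ell(P)<\infty$ and $\nu P=P'$.

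The change-of-rings spectral sequence
$$\operatorname{Ext}^a_{\bar A}(A/P,E^b)\Rightarrow\operatorname{Ext}^{a+b}_A(A/P,A)$$
respects the action of $Z(Q)$ and the right action of $A$. Localize it at $\mathfrak p$. The ring $\bar A_{\mathfrak p}$ is free over $D_{\mathfrak p}$, and $(A/P)_{\mathfrak p}=\bar A_{\mathfrak p}\otimes_{D_{\mathfrak p}}k(\mathfrak p)$. So for $b\le j+n$ the term in position $(a,b)$ becomes
$$\operatorname{Ext}^a_{D_{\mathfrak p}}(k(\mathfrak p),E^b_{\mathfrak p})=\operatorname{Ext}^a_{D_{\mathfrak p}}(k(\mathfrak p),D_{\mathfrak p})\otimes_{D_{\mathfrak p}}E^b_{\mathfrak p}.$$
This vanishes if $b<j$ or $a<t$. In total degree at most $j+t$, only the position $(t,j)$ remains, and no nonzero differential enters or leaves it. Hence
$$\operatorname{Ext}^i_A(A/P,A)_{\mathfrak p}=0\quad(i<j+t),\qquad\operatorname{Ext}^{j+t}_A(A/P,A)_{\mathfrak p}\cong(E^j_{\mathfrak p}/\mathfrak pE^j_{\mathfrak p})^m\tag{6.1}$$
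as right $A$-modules, for some $m\ge1$. By the choice of $U$, the last module has $B_{\mathfrak p}/\mathfrak pB_{\mathfrak p}\ne0$ as a subquotient.

In particular, $\ell(P)\le j+t$. By Lemma 4.2, $\operatorname{Ext}_A^{\ell(P)}(A/P,A)$ is not torsion over $A/P$, so it survives localization at $\mathfrak p$. Now (6.1) gives $\ell(P)=j+t$. The mirror argument uses the same local ring $D_{\mathfrak p}$ and gives $r(P')=j+t$.

The two actions of $D$ on $K(Q)\otimes B$ coincide. So $B_{\mathfrak p}=D_{\mathfrak p}B=BD_{\mathfrak p}$ is also the localization of $B$ on the right. Thus $B_{\mathfrak p}/\mathfrak pB_{\mathfrak p}$ is a nonzero right $F(P')$-module, and its annihilator in $A$ is $P'$. It follows that the right annihilator of $\operatorname{Ext}_A^{j+t}(A/P,A)$ lies in $P'$. By (4.1), $\nu P=P'$. ∎

**Proof of Theorem A.** If both dimensions are infinite, there is nothing to prove. By symmetry we may assume $\operatorname{id}{}_AA=d<\infty$.

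Then $r\le d$ everywhere, and strict monotonicity of $r$ gives $\dim A\le d$. The map $\mu=\nu^{-1}$ is an injective self-map of $\operatorname{Spec}A$, with image $\{P:\ell(P)<\infty\}$. It suffices to prove that $\ell$ is finite everywhere. For then $\nu$ permutes $\operatorname{Spec}A$, and
$$\operatorname{id}A_A=\sup\ell=\sup r=\operatorname{id}{}_AA.$$

*Suppose that $A$ is semilocal.* By Lemma 4.2, $\mu$ maps the finite set of maximal ideals into itself, hence onto itself. So $\ell$ is finite on maximal ideals, and therefore on all primes.

*Suppose that* (N) *holds.* Fix a prime $P_0$ and put $\mathfrak r=P_0\cap R$. Ext between finite modules commutes with central localization. So $A_{\mathfrak r}$ satisfies the Auslander condition, in its formulation by grades, and has left self-injective dimension at most $d$. Moreover, if $(A/P_0)_{\mathfrak r}$ has finite grade, so does $A/P_0$. We may therefore work over $A_{\mathfrak r}$, with its own map $\mu$.

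By (N), the ring $A_{\mathfrak r}/\mathfrak rA_{\mathfrak r}$ is admissible. Let $X\subseteq\operatorname{Spec}A_{\mathfrak r}$ be its spectrum, which contains $P_0A_{\mathfrak r}$. Lemma 4.2 gives $\mu(X)\subseteq X$. We show that equality holds.

Apply Proposition 6.1 to the opposite ring, at the generic point of an irreducible component of $X$. Shrink the resulting cell so that it misses the other components, remove it, and repeat with the remaining closed set. By Noetherian induction we obtain a finite partition
$$X=U_1\sqcup\dots\sqcup U_s$$
into cells such that each $\mu(U_i)$ is a cell of the same type as $U_i$.

The cells $\mu(U_i)$ are disjoint, since $\mu$ is injective. So $Y=X\setminus\mu(X)$ is constructible, and Proposition 5.3 gives
$$\chi(Y)=\chi(X)-\sum_ie(\mu(U_i))=\chi(X)-\sum_ie(U_i)=0.$$
Hence $Y$ is empty, and $\ell(P_0)<\infty$.

It remains to verify (N) in the three listed cases. We use the trace ring theorem [MR, Proposition 13.9.11]. Let $\Lambda$ be a prime Noetherian PI ring that is finitely generated as an algebra over a commutative Noetherian ring $R_0$. Then its commutative trace ring $T$ is a finitely generated $R_0$-algebra, and $T\Lambda$ is finite over both $T$ and $\Lambda$. In particular, $\Lambda$ is of Nagata type if $R_0$ is Nagata.

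Put $\Lambda=(A/P)\otimes_Rk(P\cap R)$.

1. Here $\Lambda$ is a finitely generated algebra over a field, so the trace ring theorem applies.
2. Here the centre of $\Lambda$ is a domain algebraic over a field, so it is a field. Take $T$ to be this field.
3. Here $A/P$ is of Nagata type by the trace ring theorem. This property passes to the central localization $\Lambda$: replace $T$ by the centre of $T\cdot(A/P)$ and localize. ∎
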